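\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\uCAT}{\underline{\mathrm{CAT}}}
\newcommand{\An}{\underline{\mathrm{An}}}
\newcommand{\Sp}{\underline{\mathrm{Sp}}}
\newcommand{\PrL}{\underline{\mathrm{Pr}}^L}
\newcommand{\Prt}{\mathrm{Pr}^{\otimes}}
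\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pres}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\introheader}[1]{\medskip\noindent\textbf{#1}}

\title{Norms of presentable $G$-categories by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilman, Juran and Stewart proved that, for a compact Lie group $G$, presentable
$G$-categories carry distributive finite-index norms and that genuine $G$-spectra
form a normed idempotent among them. We give a short proof of this theorem. The norm
of a presentable category is obtained by taking the indexed product of its generators
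and of its relations. Its universal property follows from a maximality argument, which
replaces the cubical decompositions of the original proof. We then compute the norms
of the category of $G$-spectra outright, and read off idempotence and uniqueness from
the answer.
\end{abstract}

\tableofcontents

\section{Introduction}

Multiplicative norms along finite-index inclusions of compact Lie groups appear in the
work of Greenlees and May on equivariant bordism \cite{GrM}. For finite groups they are
central to the work of Hill, Hopkins and Ravenel on the Kervaire invariant \cite{HHR}.
Nardin \cite{Nar} proposed to obtain these norms, with all their coherences, as Lurie
obtains the smash product: one puts norms on presentable $G$-categories and then shows
that $G$-spectra are idempotent. Hilman, Juran and Stewart \cite{HJS} recently carried
this out. They repaired gaps in the earlier treatments and passed from finite groups
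to compact Lie groups.

The obstacle is that a norm is not linear in its argument. In general it has no right
adjoint, so the usual proofs that tensor products respect localisations and colimits
do not apply. We show that little is needed in their place. We will
\begin{enumerate}[label=(\alph*)]
\item construct the norms of presentable $G$-categories directly from presentations,
\item deduce their distributivity from the same description, and
\item compute the norms of the $G$-category $\Sp$ of genuine $G$-spectra.
\end{enumerate}
This yields the following result. The terms are recalled in
Sections~\ref{sec:normed} and~\ref{sec:free}.

\begin{mainthm}[Hilman--Juran--Stewart]
Let $G$ be a compact Lie group.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The $G$-category $\PrL$ of presentable $G$-categories has a distributive normed
structure, with norms along all finite coverings $w\colon W\to V$. The norm
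$w_\otimes C$ corepresents distributive functors out of $w_*C$, and the normed algebras
are the presentable $G$-categories with distributive norms.
\item The sphere spectrum $\Sph$ makes $\Sp$ a normed idempotent in $\PrL$. That is,
for every such $w$ the unit induces an equivalence
$\Sp|_V\to\Sp|_V\otimes w_\otimes(\Sp|_W)$.
\item The anima of distributive normed structures on $\Sp$ with unit $\Sph$ is
contractible.
\end{enumerate}
\end{mainthm}

We now describe the three steps of the proof.

\introheader{Generators and relations.}
A presentable category has the form $\pres AS$: it is the localisation of a presheaf
category $P(A)$ at a small class of arrows $S$, which we take to contain the identities
of the generators. There is an external product $\mu\colon w_*P(A)\to P(w_*A)$, and the
norm is given by the formula one would guess.

\begin{alphThm}[Theorems~\ref{thm:presentation} and~\ref{thm:normed}]\label{thmA}
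The categories $w_\otimes\pres AS=\pres{w_*A}{\mu(w_*S)}$ corepresent distributive
functors, and they assemble into a normed structure on $\PrL$.
\end{alphThm}

The point is to show that a distributive functor which inverts $w_*S$ also inverts the
indexed product of the saturation of $S$. We choose a \emph{maximal} class $Q\supset S$
such that $w_*Q$ is inverted. Distributivity forces $Q$ to be closed under colimits of
arrows. Closure under cobase change then comes for free, since a cobase change is such
a colimit.

\introheader{Colimits.}
A colimit of presentable categories is presented by the colimit of the generators and
the union of the relations. Both operations commute with indexed products, which gives
the next result.

\begin{alphThm}[Theorem~\ref{thm:distributive}]\label{thmB}
The normed $G$-category $\PrL$ is distributive.
\end{alphThm}

\introheader{Spectra.}
The category $\Sp$ is a mapping telescope of copies of pointed $G$-anim\ae{} along
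representation spheres. The norm of such a telescope is another one, because the norm
of a representation sphere is a representation sphere.

\begin{alphThm}[Theorem~\ref{thm:spectra}]\label{thmC}
For every surjective finite covering $w\colon W\to V$ there is an equivalence
$w_\otimes(\Sp|_W)\simeq\Sp|_V$ which preserves the sphere spectrum.
\end{alphThm}

Parts (2) and (3) of the Main Theorem follow, because the identity is the only
cocontinuous endofunctor of $\Sp$ that preserves $\Sph$.

\subsection*{Relation to other work}
The closest work is \cite{HJS}, which contains the only earlier proof known to us. We
use none of its results, but we share its outline and borrow several ideas.
\begin{itemize}
\item Proposition~\ref{prop:free} and its proof are due to Nardin
\cite[Prop.~3.19]{Nar}, and appear in the present generality in \cite[\S3.4]{HJS}.
The need for a statement like Proposition~\ref{prop:key} was also seen by Nardin.
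\item Presenting pointed anim\ae{} on $\Delta^1$, and moving a norm past a telescope by
distributivity, are ideas from \cite[\S\S4.2--4.3]{HJS}.
\item Proposition~\ref{prop:cartesian} and Theorem~\ref{thm:normed} follow the pattern of
Lurie's constructions in \cite[\S2.4.1, \S4.8.1]{HA}; see also \cite{NS}.
\item That the norm of a representation sphere is a representation sphere is classical
in point-set models \cite{HHR}. Bachmann and Hoyois \cite{BH} use its motivic analogue
to stabilise norms. For finite $G$, a different construction of the normed category
$\Sp$ and a uniqueness theorem are given in \cite{CHLL}.
\item The redundancy of cobase change among the axioms for a strongly saturated class is
a known observation; compare \cite[Rmk.~6.17]{LLS}.
\end{itemize}
The proof below is shorter than that of \cite{HJS} for four reasons. First, the
maximality argument replaces the decompositions of indexed powers of $\Lambda^2_0$
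taken there from \cite{Hil}. Second, we work with small presentations throughout, so we
need no category of cocones, normed straightening theorem, large cocompletions or
normable cardinals. Third, Lemma~\ref{lem:sphere} removes the passage through compact
homotopy spheres, and with it equivariant triangulation and the finiteness theorem for
cubes of \cite{HR}. Fourth, uniqueness is proved without a theory of normed smashing
localisations. The article \cite{HJS} also treats partially cocomplete, compactly
generated and small categories, and we do not reprove those results.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} lists the facts that we quote, none of which concerns
distributive functors, and constructs the cartesian normed structure on categories.
Section~\ref{sec:norms} proves Theorems~\ref{thmA} and~\ref{thmB}, which together are
part (1) of the Main Theorem. Section~\ref{sec:modes} proves Theorem~\ref{thmC} and
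parts (2) and (3).

\section{Preliminaries}\label{sec:prelim}

\subsection{Recollections and conventions}
Category means $\infty$-category. We distinguish small, large and very large
categories, and $\CAT$ denotes the category of large ones. Let $\Orb$ be the orbit
category of $G$ and $\B=\PSh(\Orb)$ the category of $G$-anim\ae{}. A topological
$G$-space $Y$ defines the $G$-anima $U\mapsto\Map_G(U,Y)$. Let $\F\subset\B$ consist of
the finite coproducts of orbits.

For $X\in\F$, an \emph{$X$-category} is a functor $(\Orb_{/X})^\op\to\CAT$, or
equivalently a finite-product-preserving functor $(\F_{/X})^\op\to\CAT$. For $X=G/G$ we
speak of $G$-categories. Restriction along $f\colon U\to X$ is written $f^*C$ or $C|_U$.
Functors, adjunctions and colimits are meant in the parametrised sense unless they are
called ordinary. We write $\Fun(C,D)$ for the ordinary category of $X$-functors and
$\Map(C,D)$ for its core. The $G$-categories $\An$ and $\uCAT$ have values $\B_{/X}$ and
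the category of $X$-categories. A \emph{class of arrows} in $C$ is a replete full
$X$-subcategory of the arrow category $\Ar(C)$, so it is stable under restriction.

We use the following standard facts from \cite{Sha,MW24,MW25}. For a small $X$-category
$K$, let $\int K\to\Orb_{/X}$ be its cartesian unstraightening, with objects $(U,k)$ for
$k\in K(U)$.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} For $p\colon K\to C$ and $c\in C(X)$, the cocones $p\Rightarrow c$ form
the anima
\[
\Nat(p,c)=\lim_{(U,k)\in(\int K)^\op}\Map_{C(U)}(p(k),c|_U).
\]
A colimit cocone is one which is initial and stays so on restriction to any orbit.
Colimits over constant $K$ are ordinary colimits preserved by restriction. For a map of
orbits $u\colon U'\to U$, colimits over the $U$-anima $U'$ compute the left adjoint
$u_!$ of $u^*$. Colimits in $\Ar(C)$ are formed on sources and targets. Restriction
along a fibrewise cofinal functor does not change colimits \cite[Thm.~6.7]{Sha}.

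\item\label{P2} For a small $X$-category $A$, the presheaf category $P(A)$ has values
$P(A)(U)=\PSh(\int A|_U)$. Colimits in $\uCAT$ and in $P(A)$ are given, at an orbit $U$,
by the formulas \cite[Props.~5.5, 5.6]{Sha}
\[
(\colim p)(U)=\colim_{k\in K(U)}p(k)(U),\qquad
(\colim p)(U,a)=\colim_{k\in K(U)}p(k)(U,a).
\]

\item\label{P3} The Yoneda functor $y\colon A\to P(A)$ is fully faithful, and each
presheaf $Z$ is the colimit of $A_{/Z}\to A\to P(A)$. For cocomplete $D$, restriction
along $y$ identifies cocontinuous functors $P(A)\to D$ with functors $f\colon A\to D$
\cite[Thm.~7.1.1]{MW24}. We write $\hat f$ for the extension of $f$. Let
$j\colon A\to E$ be fully faithful with $E$ locally small, and let $r\colon E\to P(A)$
be the restricted Yoneda functor. Then left Kan extension
$j_!\colon\Fun(A,D)\to\Fun(E,D)$ is fully faithful, and $j_!f\simeq\hat f r$ by the
pointwise formula \cite[Thm.~10.3]{Sha}.

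\item\label{P4} Let $S$ be a small class of arrows in $P(A)$. The objects all of whose
restrictions are $S$-local form a full subcategory $\pres AS$, whose inclusion has a
left adjoint $L$ \cite[Prop.~2.4.1.7]{MW25}. The categories of this form are called
\emph{presentable}. They are cocomplete and fibrewise presentable \cite[Thm.~A]{MW25},
and a functor between them is a left adjoint if and only if it is cocontinuous
\cite[Prop.~2.4.3.1]{MW25}. With these functors they form the $G$-category $\PrL$.
\end{enumerate}

In \ref{P4}, an object of $P(A)(U)$ is local exactly when it is local for the arrows
$u_!s$, where $u\colon U'\to U$ is a map of orbits and $s\in S(U')$. So these arrows
generate the $L$-equivalences in $P(A)(U)$ as a strongly saturated class
\cite[Prop.~5.5.4.15]{HTT}. Recall that strongly saturated means closed under colimits
of arrows, cobase change and two-out-of-three. We also use the formal fact that
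precomposition with a Bousfield localisation is fully faithful, and that its image
consists of the functors inverting the local equivalences.

\begin{definition}
A \emph{presentation} is a pair $(A,S)$ as in \ref{P4} such that $S$ contains the
identity of every representable presheaf.
\end{definition}

Adding identities to $S$ does not change $\pres AS$, so every presentable category has a
presentation.

\subsection{Admissible maps and normed categories}\label{sec:normed}
A map $w\colon W\to V$ in $\F$ is \emph{admissible} if it is a finite covering, that is,
if on each orbit of $W$ it is a projection $G/K\to G/H$ with $[H:K]<\infty$. Such maps
are closed under composition and base change. For an orbit $U\to V$ we always write
\[
W_U=U\times_VW=U_1\sqcup\dots\sqcup U_n
\]
for the decomposition into orbits. The \emph{indexed product} of a $W$-category $C$ is
the $V$-category with
\begin{equation}\label{eq:product}
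(w_*C)(U)=C(W_U)=C(U_1)\times\dots\times C(U_n).
\end{equation}
It commutes with restriction and with $\Ar$, and it preserves adjunctions and fully
faithful functors. A base change of $w$ will often be denoted by $w$ again.

Let $\Span$ be the category of spans $X\xleftarrow{f}W\xrightarrow{w}V$ in $\F$ with $w$
admissible. A span is \emph{backward} if $w$ is invertible and \emph{forward} if $f$ is.
Disjoint unions are products in $\Span$, and $\varnothing$ is a zero object.

A \emph{normed category} is a finite-product-preserving functor $M$ from $\Span$ to
categories. Its restriction to $\F^\op$ is its underlying $G$-category. The forward maps
$W_U\to U$ give $V$-functors
\[
w_\otimes\colon w_*(M|_W)\longrightarrow M|_V,
\]
its \emph{norm functors}. The tensor product is the norm along $V\sqcup V\to V$, and the
unit is the norm along $\varnothing\to V$. A \emph{normed algebra} in $M$ is a section of
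the cocartesian unstraightening of $M$ which is cocartesian over backward maps.

\begin{proposition}\label{prop:cartesian}
There is a cocartesian fibration $\CAT^\times\to\Span$ whose fibre over $X$ is the
category of $X$-categories and whose transport along $(f,w)$ is $w_*f^*$. Its normed
algebras are the large normed categories, and their structure maps are the norm
functors.
\end{proposition}

\begin{proof}
Backward and forward maps form a factorisation system \cite[Prop.~4.9]{HHLN}. Let
$\mathcal R\subset\Ar(\Span)$ be the full subcategory of backward maps, with source and
target functors $s$ and $t$. Then $s$ is a cartesian fibration, and its cartesian edges
are those that $t$ sends to forward maps \cite[7.1.3]{GKT}. The fibre over $X$ is
$(\F_{/X})^\op$, and transport along $(f,w)$ takes $U\to V$ to $W_U\to X$.

By \cite[\S3.2.2]{HTT} and \cite[Prop.~7.3]{GHN}, the functor
$X\mapsto\Fun((\F_{/X})^\op,\CAT)$ therefore classifies a cocartesian fibration whose
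sections are the functors $\Phi\colon\mathcal R\to\CAT$. A section is cocartesian over a
span exactly when $\Phi$ inverts the cartesian edges over that span. Let $\CAT^\times$
be the full subcategory of finite-product-preserving functors. It is closed under
transport.

The functor $t$ has the fully faithful right adjoint $U\mapsto\id_U$. It inverts the
cartesian edges over backward maps, and the unit maps of the adjunction are among these
edges. So $\Phi$ inverts all these edges if and only if $\Phi\simeq Mt$ for some
$M\colon\Span\to\CAT$, which is then unique. The section has value $M|_X$ at $X$, so it
lands in $\CAT^\times$ if and only if $M$ preserves finite products. Finally, $t$ sends
the cartesian edge over $w$ ending at $U\to V$ to the forward map $W_U\to U$. This
identifies the structure maps.
\end{proof}

\section{Distributivity and norms of presentable categories}\label{sec:norms}

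Throughout this section $w\colon W\to V$ is admissible and $D$ is a cocomplete
$V$-category.

\subsection{Distributivity and presheaves}\label{sec:free}
Applying $w_*$ to a cocone $p\Rightarrow c$ of shape $K$ in a $W$-category $C$ gives a
cocone $w_*p\Rightarrow c$ of shape $w_*K$ in $w_*C$. Here $c$ is regarded as an object of
$(w_*C)(V)=C(W)$.

\begin{definition}[\cite{Nar,HJS}]
Let $C$ be a cocomplete $W$-category. A functor $F\colon w_*C\to D$ is
\emph{distributive} if, for every $U\to V$ in $\F$ and every small colimit cocone
$p\Rightarrow c$ in $C|_{W_U}$, the cocone $F\circ w_*p\Rightarrow F(c)$ is a colimit
cocone in $D|_U$. These functors span $\Fun^\delta(w_*C,D)$. A normed category is
\emph{distributive} if it is cocomplete and its norm functors are distributive.
\end{definition}

Three properties are immediate from the definition. For $w=\id$, distributive means
cocontinuous. Distributive functors are stable under restriction. They also compose: if
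$F\colon w_*C\to D$ and $F'\colon v_*D\to E$ are distributive, then so is
$F'\circ v_*F\colon(vw)_*C\to E$. Indeed, $v_*F$ carries $v_*w_*$ of a colimit cocone to
$v_*$ of a colimit cocone.

For a small $W$-category $A$, let $\mu=\mu_w\colon w_*P(A)\to P(w_*A)$ be the restricted
Yoneda functor of the fully faithful functor $w_*y$. Thus $\mu\circ w_*y\simeq y$, and
for a tuple $a=(a_i)\in(w_*A)(U)$ we have
\begin{equation}\label{eq:mu}
\mu(Z)(U,a)=\prod_{i=1}^nZ(U_i,a_i).
\end{equation}

\begin{proposition}[Nardin]\label{prop:free}
The functor $\mu$ is distributive. Restriction along $w_*y$ is an equivalence
$\Fun^\delta(w_*P(A),D)\simeq\Fun(w_*A,D)$ with inverse $f\mapsto\hat f\mu$.
\end{proposition}

\begin{proof}
By \ref{P2} and \eqref{eq:mu}, distributivity of $\mu$ says that the maps
\[
\colim_{(k_i)\in\prod_iK(U_i)}\ \prod_ip(k_i)(U_i,a_i)\longrightarrow
\prod_i\colim_{k_i\in K(U_i)}p(k_i)(U_i,a_i)
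\]
are equivalences. This holds because finite products of anim\ae{} preserve colimits in
each variable.

By \ref{P3}, the fully faithful functor $(w_*y)_!$ sends $f$ to $\hat f\mu$, which is
distributive. Conversely, let $F$ be distributive with restriction $f$. The counit
$\varepsilon\colon\hat f\mu\to F$ is invertible on $w_*A$. An object $Z$ of
$(w_*P(A))(U)=P(A)(W_U)$ is the colimit of representables over $A_{/Z}$. As both
functors are distributive, $\varepsilon_Z$ is a colimit over $w_*(A_{/Z})$ of components
of $\varepsilon$ at objects of $w_*A$. So it is invertible.
\end{proof}

\subsection{Distributivity and relations}
The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $(A,S)$ be a presentation over $W$ with localisation $L$. If a distributive functor
$F\colon w_*P(A)\to D$ inverts $w_*S$, then it inverts every arrow inverted by $w_*L$.
\end{proposition}

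\begin{proof}
Call a class $Q$ of arrows in $P(A)$ \emph{good} if $Q\supset S$ and $F$ inverts $w_*Q$.
By \eqref{eq:product}, an arrow of $w_*Q$ over an orbit is a finite tuple of arrows of
$Q$. So the union of a nonempty chain of good classes is good. By Zorn's lemma, applied
in the large universe, there is a maximal good class $Q$.

\emph{Colimits.} Let $Q'$ consist, over each orbit $O\to W$, of the colimits of small
$O$-diagrams in $Q|_O$. This is a class containing $Q$. Let $q=(q_i)\in(w_*Q')(U)$. Choose
for each $q_i$ a $U_i$-diagram in $Q$ with colimit $q_i$. Together these form a
$W_U$-diagram $K\to Q|_{W_U}$ with colimit $q$. By distributivity, applied to sources and
targets, $F(q)$ is the colimit of
\[
w_*K\longrightarrow(w_*Q)|_U\xrightarrow{\ F\ }\Ar(D)|_U.
\]
This is a diagram of equivalences, so $F(q)$ is an equivalence. Hence $Q'$ is good, and
$Q'=Q$.

\emph{Cobase change.} The class $Q$ contains the identities of representables and is
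closed under colimits, so it contains all identities by \ref{P3}. The cobase change of
$q\colon Z\to Z'$ along $Z\to Z''$ is the pushout of
$q\leftarrow\id_Z\to\id_{Z''}$ in the arrow category. So it lies in $Q$ if $q$ does.

\emph{Two-out-of-three.} Fix one of the three edges of $\Delta^2$. Let $Q'$ consist of
the arrows which occur as this edge in a commutative triangle whose other two edges lie
in $Q$. This class contains $Q$, since $Q$ contains the identities. A tuple of such
triangles is a triangle in $w_*P(A)$ with two edges in $w_*Q$, so $F$ inverts its third
edge. Again $Q'$ is good, and $Q'=Q$.

Thus $Q(O)$ is strongly saturated for every orbit $O\to W$. It contains the arrows $u_!s$
with $s\in S$, since these are colimits of diagrams in $S$. Hence $Q$ contains all
$L$-equivalences. The arrows inverted by $w_*L$ are the tuples of $L$-equivalences, so
they lie in $w_*Q$.
\end{proof}

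Write $\mu(w_*S)$ for the essential image of $w_*S$ in $\Ar(P(w_*A))$. It is small and
contains the identities of representables, so $(w_*A,\mu(w_*S))$ is a presentation over
$V$.

\begin{theorem}\label{thm:presentation}
Let $(A,S)$ be a presentation of $C$. Restriction along $w_*(Ly)$ identifies
$\Fun^\delta(w_*C,D)$ with the full subcategory of those $f\in\Fun(w_*A,D)$ for which
$\hat f$ inverts $\mu(w_*S)$. The functor $F$ corresponding to $f$ satisfies
$F\circ w_*L\simeq\hat f\mu$.
\end{theorem}

\begin{proof}
A functor $F\colon w_*C\to D$ is distributive if and only if $F\circ w_*L$ is. This is
because $L$ is cocontinuous and every colimit cocone in $C$ is the image under $L$ of one
in $P(A)$. Since $w_*L$ is a Bousfield localisation, $\Fun^\delta(w_*C,D)$ is therefore
the full subcategory of $\Fun^\delta(w_*P(A),D)$ on the functors inverting the
$w_*L$-equivalences. By Proposition~\ref{prop:key} these are the functors inverting
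$w_*S$. Now apply Proposition~\ref{prop:free}.
\end{proof}

\subsection{The normed structure}

\begin{construction}\label{con:norm}
For $C=\pres AS$, put
\[
w_\otimes C=\pres{w_*A}{\mu(w_*S)},
\]
with localisation functor $L'$. Theorem~\ref{thm:presentation} provides a distributive
functor $\nu\colon w_*C\to w_\otimes C$ with $\nu\circ w_*L\simeq L'\mu$. The
construction of $w_\otimes C$ and $\nu$ commutes with restriction along any map to $V$.
\end{construction}

\begin{corollary}\label{cor:iterate}
For admissible $v\colon V\to V'$ and a cocomplete $V'$-category $E$, precomposition with
$v_*\nu$ is an equivalence
\[
\Fun^\delta(v_*w_\otimes C,E)\xrightarrow{\ \sim\ }\Fun^\delta((vw)_*C,E).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:presentation}, this is a map between full subcategories of
$\Fun(v_*w_*A,E)$. They are defined by the relations $\mu_v(v_*(\mu_w(w_*S)))$ and
$\mu_{vw}((vw)_*S)$ respectively. We have $\mu_v\circ v_*\mu_w\simeq\mu_{vw}$ by
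Proposition~\ref{prop:free}, as both sides are distributive and restrict to $y$.
Moreover, a tuple of arrows in $\mu_w(w_*S)$ is the image of a tuple of arrows in $w_*S$.
So the two classes of relations agree.
\end{proof}

For $v=\id$ this says that $w_\otimes C$ corepresents distributive functors. In
particular it does not depend on the presentation.

A morphism $(X,C)\to(V,D)$ in $\CAT^\times$ is a span $(f,w)$ together with a functor
$w_*f^*C\to D$. Let $\Prt\subset\CAT^\times$ be the subcategory whose objects are the
presentable categories and whose morphisms are those for which this functor is
distributive. It is a subcategory because distributive functors are stable under
restriction and composition.

\begin{theorem}\label{thm:normed}
The functor $\Prt\to\Span$ is a cocartesian fibration. It classifies a normed structure
on $\PrL$ whose norms are those of Construction~\ref{con:norm}. The normed algebras for
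this structure are the distributive normed categories whose underlying $G$-category is
presentable.
\end{theorem}

\begin{proof}
We claim that $\nu\colon w_*f^*C\to w_\otimes f^*C$ is a cocartesian lift of $(f,w)$.
Given a further span $V\xleftarrow{g}Y\xrightarrow{v}V'$ and a presentable $V'$-category
$E$, we must show that $v_*g^*\nu$ induces an equivalence on anim\ae{} of distributive
functors into $E$. Since $\nu$ commutes with restriction, this is
Corollary~\ref{cor:iterate} for the base change of $w$ along $g$.

The fibre over $X$ is $\PrL(X)$. Over a backward map $\nu$ is an equivalence, so the
cocartesian lifts there are those of $\CAT^\times$. Hence the classified functor extends
$\PrL$, and in particular it preserves finite products. A normed algebra is then a normed
algebra in $\CAT^\times$ with presentable values and distributive structure maps, so
Proposition~\ref{prop:cartesian} gives the last claim.
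\end{proof}

The inclusion $\Prt\subset\CAT^\times$ is thus lax normed, with structure maps $\nu$. In
particular, $\nu$ is a natural transformation of $V$-functors
$w_*(\PrL|_W)\to\uCAT|_V$. The unit of $\PrL(V)$ is $P(\ast)=\An|_V$, so a map from the
unit to $C$ is the same as an object $c$ of $C$. The norm of this map corresponds to the
object $\nu(c)$.

\subsection{Distributivity of the norms}

\begin{theorem}\label{thm:distributive}
The $G$-category $\PrL$ is cocomplete and its norm functors are distributive.
\end{theorem}

To present all the categories in a diagram compatibly, we need to be able to enlarge a
set of generators. The following argument is the usual one for dense subcategories; see
\cite[\S5.2]{Kel}.

\begin{lemma}\label{lem:enlarge}
Let $C=\pres{A_0}{S_0}$, and let $A\subset C$ be a small full subcategory containing the
image of $A_0$. Then the cocontinuous extension $L\colon P(A)\to C$ of the inclusion
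identifies $C$ with $\pres AS$ for some presentation $(A,S)$.
\end{lemma}

\begin{proof}
Let $j\colon A_0\to A$ be the evident functor. The right adjoint of $L$ is the restricted
Yoneda functor $r\colon C\to P(A)$, and $r_0=j^*r$ is the inclusion of $C$ in $P(A_0)$.
Since $A$ is full, $j^*y(a)\simeq r_0(a)$ for $a$ in $A$. So the unit
$r(c)\to j_*r_0(c)$ is given at $a$ by the equivalence
$\Map(a,c)\to\Map(r_0a,r_0c)$. It follows that
\[
\Map(rc',rc)\simeq\Map(r_0c',r_0c)\simeq\Map(c',c),
\]
and $r$ is fully faithful. Over each orbit, $L$ is now a localisation between presentable
categories, so it is generated by a small set of arrows \cite[\S5.5.4]{HTT}. Let $S$
consist of the restrictions of these arrows and the identities of representables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distributive}]
Let $k\mapsto C_k$ be a diagram in $\PrL|_W$ indexed by a small $W$-category $K$. As a
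diagram in $\uCAT$, it is an ordinary functor $(O,k)\mapsto C_k(O)$ on the cocartesian
unstraightening of $K$, which is small. Choose generators for each $C_k$ and close them up
under the action of this small category. We obtain a subdiagram of small full
subcategories $A_k\subset C_k$. Lemma~\ref{lem:enlarge} gives presentations
$C_k=\pres{A_k}{S_k}$, with localisations $L_k$.

Let $A=\colim_KA_k$ in $\uCAT$. For $k\in K(O)$, let $\iota_k\colon A_k\to A|_O$ be the
structure map, and let $\iota_{k!}$ be the induced cocontinuous functor on presheaves.
Let $S$ be the class generated by all the $\iota_{k!}S_k$. Then:
\begin{enumerate}[label=(\roman*)]
\item $S|_O$ contains $\iota_{k!}S_k$ for every $k\in K(O)$;
\item every arrow of $S$ over an orbit $O$ has the form $\iota_{k!}(s)$, with $k\in K(O)$
and $s$ an $L_k$-equivalence.
\end{enumerate}
By \ref{P2}, every object of $A$ over an orbit comes from some $A_k$. So $(A,S)$ is a
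presentation, and we put $C=\pres AS$.

Finite products of categories preserve colimits in each variable. Hence \ref{P2} and
\eqref{eq:product} give $w_*A\simeq\colim_{w_*K}w_*A_k$. For a presentable $V$-category
$D$, we obtain the solid diagram
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Map_{\PrL}(w_\otimes C,D)\ar[d,hook]\ar[r,dashed]&
\Nat_{\PrL}(w_\otimes C_\bullet,D)\ar[d,hook]\\
\Map(w_*A,D)\ar[r,"\sim"]&\Nat(w_*A_\bullet,D).
\end{tikzcd}
\end{equation}
The left map is an inclusion of components by Theorem~\ref{thm:presentation}. So is the
right map, since by \ref{P1} it is a limit of such inclusions.

We claim that the two images correspond. Let $f\colon w_*A\to D$. For
$k\in(w_*K)(U)$, put $f_k=f|_U\circ w_*\iota_k$. Proposition~\ref{prop:free} gives
\[
\hat f\mu\circ w_*\iota_{k!}\simeq\widehat{f_k}\,\mu ,
\]
as both sides are distributive and restrict to $f_k$. If $f$ lies in the left image, then
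$\hat f\mu$ inverts $w_*S$. By (i), each $\widehat{f_k}\mu$ then inverts $w_*S_k$, so
$(f_k)$ lies in the right image. Conversely, if $(f_k)$ lies in the right image, then each
$\widehat{f_k}\mu$ factors through $w_*L_k$. By (ii), applied in each coordinate, every
arrow of $(w_*S)(U)$ is $(w_*\iota_{k!})(s)$ for a tuple $k\in(w_*K)(U)$ and a tuple $s$
of $L_k$-equivalences. So $\hat f\mu$ inverts $w_*S$, which proves the claim.

Properties (i) and (ii) survive restriction, so the claim also holds after every base
change. Taking $w=\id$ shows that $C$ is a colimit of the $C_k$ in $\PrL$, by a cocone
compatible with the $\iota_k$. For general $w$, naturality of $\nu$ shows that the norm of
this cocone induces a dashed map making \eqref{eq:square} commute. By the claim this map
is an equivalence, so the norm of the cocone is a colimit cocone.
\end{proof}

\begin{corollary}\label{cor:sequential}
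The functor $w_\otimes\colon\PrL(W)\to\PrL(V)$ preserves sequential colimits.
\end{corollary}

\begin{proof}
The diagonal $\mathbb N\to w_*\mathbb N$ is fibrewise of the form
$\mathbb N\to\mathbb N^n$, so it is cofinal. Apply Theorem~\ref{thm:distributive} and
\ref{P1}.
\end{proof}

\section{The mode of \texorpdfstring{$G$}{G}-spectra}\label{sec:modes}

The equivalence $\Orb_{/(G/H)}\simeq\Orb_H$ identifies an admissible map to $G/H$ with a
finite $H$-set. Since $G$ is arbitrary, it is therefore enough to compute norms along maps
$w\colon T\to\ast$ with $T$ a finite $G$-set. Representations are orthogonal and
finite-dimensional. For a representation $R$, we write $R[T]=\Map(T,R)$ with the
conjugation action.

\subsection{Pointed anim\ae{} and representation spheres}
A presheaf on the constant $G$-category $\Delta^1$ is an arrow $Z(1)\to Z(0)$. Let $S$
consist of $\varnothing\to y(1)$ and the identities of $y(0)$ and $y(1)$. The local objects
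are those with $Z(1)\simeq\ast$, so $\An_*=\pres{\Delta^1}{S}$. The localisation $L$ is
the cofibre, and $Ly(0)=S^0$. A cocontinuous functor $\An_*\to D$ is thus an arrow of $D$
with initial target. For pointed presentable $D$, evaluation at $S^0$ therefore gives
\begin{equation}\label{eq:pointed}
\Map_{\PrL}(\An_*,D)\simeq D(\ast)^\simeq.
\end{equation}

\begin{lemma}\label{lem:sphere}
Let $T$ be nonempty. There is an equivalence $w_\otimes(\An_*|_T)\simeq\An_*$ under which
$\nu(S^R|_T)\simeq S^{R[T]}$ for every representation $R$.
\end{lemma}

\begin{proof}
We describe a vertex of $(w_*\Delta^1)(U)$ by the union $I\subset U\times T$ of the orbits
on which it equals $1$. Then $\int w_*\Delta^1$ is the nerve of the topological category of
pairs $(U,I)$, in which a morphism $(U',I')\to(U,I)$ is a $G$-map $u\colon U'\to U$ with
$(u\times T)(I')\subset I$. Note that a nonempty $I$ surjects onto $U$.

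By \eqref{eq:mu}, the class $\mu(w_*S)$ consists of identities and the arrows
$\varnothing\to y(U,I)$ with $I\neq\varnothing$. So $w_\otimes(\An_*|_T)$ consists of the
presheaves $Z$ with $Z(U,I)\simeq\ast$ whenever $I\neq\varnothing$.

Let $m\colon w_*\Delta^1\to\Delta^1$ send the empty $I$ to $0$ and all others to $1$. The
diagonal is right adjoint to $m$, and it is fully faithful because $T\neq\varnothing$.
Hence $m^*$ identifies $P(\Delta^1)$ with the presheaves that invert all inclusions
between nonempty $I$. It therefore restricts to an equivalence
$\An_*\simeq w_\otimes(\An_*|_T)$. Under this equivalence the localisation functor is
$Lm_!$. The Kan extension $m_!$ is computed fibrewise, so
\[
(Lm_!Z)(U)=\mathrm{cofib}\Bigl(\colim_{I\neq\varnothing}Z(U,I)\to Z(U,\varnothing)\Bigr)
\]
is the total cofibre of the ordinary cube $Z(U,-)$.

Now let $Y=S^R$ and $Z=\mu(Y|_T)$, so that $\nu(Y|_T)=Lm_!Z$. By the definition of $\mu$,
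the anima $Z(U,I)$ consists of the maps in $\Ar(\B)$ from $I\to U\times T$ to $\ast\to Y$.
As $I$ is a summand of $U\times T$, the presheaf $Z$ is modelled by the topological functor
\[
(U,I)\longmapsto\{\,G\text{-maps }U\times T\to Y\text{ sending }I\text{ to the base point}\,\}.
\]
Regard such a map as a $G$-map $U\to\Map(T,Y)$, and compose it with the quotient map to the
smash power $Y^{\wedge T}=S^{R[T]}$. The composite is constant at the base point if
$I\neq\varnothing$. This defines a strictly natural map $Z\to m^*S^{R[T]}$, and by
adjunction a map
\[
\nu(Y|_T)\longrightarrow S^{R[T]}.
\]

Evaluate this map at $U=G/H$. Let $H_1,\dots,H_n$ be the stabilisers of representatives of
the $H$-orbits in $T$. The cube $Z(U,-)$ is the external product of the base point
inclusions $\ast\to Y^{H_i}$, which are cofibrations. Its total cofibre is therefore
$\bigwedge_iY^{H_i}$, and our map is the homeomorphism
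$\bigwedge_iS^{R^{H_i}}\cong S^{R[T]^H}$. So it is an equivalence.
\end{proof}

\subsection{Norms of \texorpdfstring{$G$}{G}-spectra}
The $G$-category $\Sp$ is the presentably symmetric monoidal $G$-category obtained from
$\An_*$ by inverting the representation spheres. Its restriction to $G/H$ is the
corresponding $H$-category. Call a sequence $R_1,R_2,\dots$ of representations
\emph{complete} if every irreducible representation occurs in infinitely many of its terms.
We quote the standard description of $\Sp$: for every complete sequence, there is an
equivalence
\begin{equation}\label{eq:telescope}
\Sp\simeq\colim\Bigl(\An_*\xrightarrow{S^{R_1}\wedge-}\An_*
\xrightarrow{S^{R_2}\wedge-}\An_*\longrightarrow\cdots\Bigr)
\end{equation}
in $\PrL(\ast)$ which identifies $\Sigma^\infty$ with the map out of the first term. Over a
single orbit this is \cite[App.~C]{GM}, building on \cite{Rob}, applied to the complete
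universe $\bigoplus_nR_n$. The formal inversion of $G$-categories is computed orbit by
orbit, by \cite[Prop.~2.46 and \S4.1]{Cno}.

\begin{theorem}\label{thm:spectra}
Let $w\colon W\to V$ be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w$ is surjective, there is an equivalence $w_\otimes(\Sp|_W)\simeq\Sp|_V$ taking
$\nu(\Sph)$ to $\Sph$.
\item Evaluation at $\Sph$ is an equivalence
$\Fun^\delta(w_*(\Sp|_W),\Sp|_V)^\simeq\to\Sp(V)^\simeq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both statements may be proved over each orbit of $V$ separately, so assume that $w$ is
$T\to\ast$.

(a) Restrict \eqref{eq:telescope} to $T$ and apply $w_\otimes$. By
Corollary~\ref{cor:sequential} and Lemma~\ref{lem:sphere}, $w_\otimes(\Sp|_T)$ is the
colimit of a sequence of copies of $\An_*$. Its $n$th transition functor is cocontinuous.
By naturality of $\nu$, it sends $S^0=\nu(S^0)$ to $\nu(S^{R_n}|_T)\simeq S^{R_n[T]}$. By
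\eqref{eq:pointed} it is therefore $S^{R_n[T]}\wedge-$. Since $T$ is nonempty, the constant
functions embed $R_n$ in $R_n[T]$. So the sequence $(R_n[T])$ is complete, and the colimit
is $\Sp$ by \eqref{eq:telescope}. Both $\nu(\Sph)$ and $\Sph$ are the image of $S^0$ in the
first term.

(b) If $T$ is empty, then $w_*(\Sp|_T)$ is the terminal category and every functor out of
it is distributive, so the statement is clear. Otherwise (a) reduces us to $w=\id$. The
inverse of \eqref{eq:pointed} for $D=\Sp$ sends $E$ to $\Sigma^\infty(-)\wedge E$. So
\eqref{eq:telescope} gives
\[
\Map_{\PrL}(\Sp,\Sp)\simeq\lim\Bigl(\cdots\longrightarrow\Sp(\ast)^\simeq
\xrightarrow{S^{R_2}\wedge-}\Sp(\ast)^\simeq
\xrightarrow{S^{R_1}\wedge-}\Sp(\ast)^\simeq\Bigr).
\]
All maps in this tower are equivalences. Hence so is the projection to the last term, which
is evaluation at $\Sph$.
\end{proof}

\subsection{Idempotence and uniqueness}

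\begin{proof}[Proof of the Main Theorem]
Part (1) consists of Theorems~\ref{thm:normed} and~\ref{thm:distributive}.

For (2), note that $\Sp|_V\otimes w_\otimes(\Sp|_W)$ is the norm of $\Sp$ along the
surjection $V\sqcup W\to V$. By Theorem~\ref{thm:spectra}(a), the map in question is
therefore a cocontinuous endofunctor of $\Sp|_V$ preserving $\Sph$. By
Theorem~\ref{thm:spectra}(b) for the identity of $V$, it is equivalent to the identity.

For (3), let $o$ be the unique object of $\Prt$ over $\varnothing$. Since $\varnothing$ is
initial in $\Span$, every section of $\Prt\to\Span$ lifts uniquely to a section of
$\Prt_{o/}\to\Span$. An object of $\Prt_{o/}$ is a triple $(X,C,c)$ with $c\in C(X)$. A
morphism to $(V,D,d)$ is a span $(f,w)$, a distributive functor $F\colon w_*f^*C\to D$, and
an equivalence $F(f^*c)\simeq d$. The lift of a normed algebra $M$ sends $X$ to $M|_X$ with
its unit.

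Let $\mathcal U\subset\Prt_{o/}$ be the full subcategory of triples equivalent to some
$(X,\Sp|_X,\Sph)$. By Theorem~\ref{thm:spectra}(b), the anima of morphisms between two
such triples over any given span is contractible. So $\mathcal U\to\Span$ is fully
faithful. It is also essentially surjective, hence an equivalence, and its anima of
sections is contractible.

Over a backward map, the unique morphism is the identity functor of a restriction of $\Sp$,
which is cocartesian in $\Prt$. So the section of $\mathcal U$ is a normed algebra.
Conversely, restrictions preserve units, so any normed algebra whose underlying
$G$-category with unit is equivalent to $(\Sp,\Sph)$ lifts to a section of $\mathcal U$.
These normed algebras therefore form a contractible anima. By Theorem~\ref{thm:normed}, the
anima in (3) is the fibre over $(\Sp,\Sph)$ of the forgetful map from this anima to the
fibre $\mathcal U_{G/G}$. The latter is contractible too, so (3) follows.
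\end{proof}

\begin{remark}
The multiplication maps $\Sp|_V\otimes w_\otimes(\Sp|_W)\to\Sp|_V$ of the resulting normed
algebra are retractions of the maps in (2), so they are equivalences. Thus $\Sp$ is also
idempotent as a normed algebra, or a \emph{mode} in the terminology of \cite{HJS}.
Furthermore, the cocartesian section $X\mapsto\An|_X$ of $\Prt$ is the relative left Kan
extension of $o$, so it is the initial normed algebra. Hence
$\Sigma^\infty_+\colon\An\to\Sp$ refines uniquely to a normed functor.
\end{remark}

\end{document}
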